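# A short proof of the classification of connected subgraph arrangements with a free multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mücksch, Röhrle and Wiesner classified the graphs whose connected subgraph arrangement admits a free multiplicity. We give a short proof of both directions. Three vertex weightings give all the obstructions, one formula gives bases for the four infinite families, and one quintic gives bases for the two exceptional graphs. The only results quoted are Saito's criterion and the Auslander–Buchsbaum formula.

## 1. Introduction

Let $S=\mathbb Q[x_1,\dots,x_n]$, and let $\mathcal A$ be a finite set of hyperplanes $H=\ker\alpha_H$ in $\mathbb Q^n$. A multiplicity $\mu:\mathcal A\to\mathbb Z_{>0}$ is *free* if
$$D(\mathcal A,\mu)=\{\theta\in\operatorname{Der}S:\ \alpha_H^{\mu(H)}\text{ divides }\theta(\alpha_H)\text{ for all }H\in\mathcal A\}$$
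is a free $S$-module. We write $|\mu|=\sum_H\mu(H)$. A derivation is homogeneous of degree $d$ if its values on the $x_i$ are. The Euler derivation is $\varepsilon=\sum x_i\partial_i$.

Let $G$ be a simple graph on $\{1,\dots,n\}$. A vertex set $I$ is *connected* if it is nonempty and induces a connected subgraph. Put $x_I=\sum_{i\in I}x_i$. The *connected subgraph arrangement* of Cuntz and Kühne [CK] is
$$\mathcal A_G=\{\ker x_I: I\text{ connected}\}.$$

Call $G$ *standard* if it is a single vertex, or if it arises from a path by adding one new vertex joined to

1. one vertex of the path (paths and almost-paths),
2. two consecutive vertices of the path (paths with a triangle), or
3. the two ends of the path (cycles).

Let $K_4^-$ be the complete graph $K_4$ minus an edge. In [MRW], $K_4^-$ and $K_4$ are called $G_1$ and $G_2$.

**Theorem** ([MRW, Theorem 1.2]). *Let $G$ be connected. Then $\mathcal A_G$ has a free multiplicity if and only if $G$ is standard, $K_4^-$ or $K_4$.*

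### The previous proof

Cuntz and Kühne [CK] proved that $\mu\equiv1$ is free exactly for the standard graphs. They treat the families separately:

- Paths give braid arrangements.
- Cycles give cones over Shi arrangements, which are free by Athanasiadis [A].
- Almost-paths are handled by the multiple addition theorem.
- Paths with a triangle are handled by a symmetry and the addition–deletion theorem.

The proof in [MRW] quotes this result. It settles $K_4^-$ and $K_4$ by addition–deletion tables for multiarrangements, with 19 and 22 steps. For $K_4$ it also notes a second proof, from an example of Edelman and Reiner. For necessity, a six-case analysis reduces to eighteen graphs. A generic localization is listed for each, and Yoshinaga's theorem on generic arrangements [Y, Proposition 4.1] is applied. These arrangements are studied further in [GMMR] and [MW], but I know of no other proof of the Theorem.

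### What is new

The statement is that of [MRW]. The simplifications are as follows.

- **Necessity (§2).** Three weightings replace the eighteen graphs, and no graphs on five vertices are enumerated.
- **Standard graphs (§3).** All four families have the same normal form, and a single construction gives a basis. The results of [CK] are not used.
- **The exceptions (§4).** Explicit bases replace both tables.

Several ideas are borrowed. Looking for generic localizations is the strategy of [MRW], and Lemma 3 streamlines the graph analysis of [CK, MRW]. Lemma 1 is a special case of Yoshinaga's theorem, and its rank three case is [ATW, Example 5.6]. We prove it directly, using syzygies of powers of linear forms in the spirit of [DFMS, D]. The normal form in §3 belongs to the class of arrangements between the braid and Shi arrangements studied in [A]. Our basis for it adapts the antidifference construction given for Shi arrangements in [ST, SY].

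### The two quoted facts

**Saito's criterion** ([Z, Theorem 8]). *If $n$ homogeneous elements of $D(\mathcal A,\mu)$ are linearly independent over $S$ and their degrees sum to $|\mu|$, then they form a basis.*

**Auslander–Buchsbaum** ([E, Chapter 19]). *A nonzero module of finite length over a regular local ring of dimension $r$ has projective dimension $r$.*

## 2. Necessity

**Lemma 1.** *Let $X\subseteq\mathbb Q^n$. Suppose the hyperplanes of $\mathcal A$ containing $X$ are exactly $\ker\alpha_0,\dots,\ker\alpha_r$, where $r\ge3$, the forms $\alpha_1,\dots,\alpha_r$ are independent, and $\alpha_0+\dots+\alpha_r=0$. Then $\mathcal A$ has no free multiplicity.*

*Proof.* Let $\mu$ be a multiplicity and put $m_i=\mu(\ker\alpha_i)\geq 1$. Let $R$ be the localization of $S$ at the prime ideal $(\alpha_1,\dots,\alpha_r)$. It is regular of dimension $r$. The other defining forms of $\mathcal A$ do not vanish identically on $X$, so they are units in $R$.

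Extend $\alpha_1,\dots,\alpha_r$ to a coordinate system. An element $\theta$ of $D(\mathcal A,\mu)\otimes_S R$ is given by arbitrary values on the other $n-r$ coordinates, together with values $\theta(\alpha_i)=h_i\alpha_i^{m_i}$ satisfying $\sum_{i=0}^r h_i\alpha_i^{m_i}=0$. Hence $D(\mathcal A,\mu)\otimes_S R\cong R^{n-r}\oplus Z$, where
$$0\to Z\to R^{r+1}\to R\to R/(\alpha_0^{m_0},\dots,\alpha_r^{m_r})\to0$$
is exact. If $\mu$ were free, $Z$ would be projective, so the last module would have projective dimension at most $2$. But that module is nonzero of finite length, so its projective dimension is $r\ge3$. ∎

**Lemma 2.** *The arrangement $\mathcal A_G$ has no free multiplicity if $G$ contains one of the following.*

- **(A)** *Disjoint nonempty vertex sets $C,A_1,A_2,B_1,B_2$ such that all four sets $C\cup A_i\cup B_j$ are connected.*
- **(B)** *An induced subgraph consisting of a triangle $a_1a_2a_3$ and three pendant edges $a_ib_i$.*
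- **(C)** *An induced tree on seven vertices with edges $ca_i$ and $a_ib_i$, for $i=1,2,3$.*

*Proof.* Assign weights to some disjoint nonempty vertex sets, called blocks. Let $X$ be the affine subspace on which $x_B$ equals the weight of $B$ for every block $B$. A linear form vanishing on $X$ is a linear combination of the $x_B$. So $x_I$ vanishes on $X$ exactly when $I$ is a union of blocks of total weight zero.

(A) Give $C$ weight $-3$, each $A_i$ weight $1$, and each $B_j$ weight $2$. The nonempty unions of weight zero are the four sets $C\cup A_i\cup B_j$. Put $u_i=x_C+x_{A_i}$ and $v_j=x_{B_j}$.

(B) Give each $a_i$ weight $1$ and each $b_i$ weight $-2$. A connected set of weight zero that contains $b_i$ also contains $a_i$. So each pair $\{a_i,b_i\}$ contributes $0$, $1$ or $-1$, and contributes $0$ only if the set misses it. The three contributions must therefore be $0,1,-1$ in some order. This gives the six sets $\{a_i,a_j,b_j\}$ with $i\ne j$. Put $u_i=x_{a_i}$ and $v_j=x_{a_j}+x_{b_j}$.

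(C) Give $c$ weight $-4$, each $a_i$ weight $1$, and each $b_i$ weight $2$. A connected set of weight zero contains $c$, and each pair $\{a_i,b_i\}$ contributes $0$, $1$ or $3$. The contributions sum to $4$, so they are $0,1,3$ in some order. This gives the six sets $\{c,a_i,a_j,b_j\}$ with $i\ne j$. Put $u_i=x_c+x_{a_i}$ and $v_j=x_{a_j}+x_{b_j}$.

In each case the forms $u_i,v_j$ are independent. The hyperplanes containing $X$ are defined by the sums $u_i+v_j$ along the edges of a cycle on these forms. The cycle has length $4$ in (A) and length $6$ in (B) and (C). Up to scalars, the only relation among these sums is their alternating sum around the cycle. So Lemma 1 applies with $r=3$ or $r=5$. ∎

**Lemma 3.** *A connected graph $G$ on $n\ge5$ vertices containing none of (A), (B), (C) is standard.*

*Proof.* The absence of (A) has two consequences.

(i) *A connected set $C$ has at most three neighbours outside $C$.* Otherwise four of them serve as $A_1,A_2,B_1,B_2$.

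(ii) *A cycle $w_1\dots w_m$ with $m\ge4$ contains every vertex.* Otherwise some vertex $w$ off the cycle is adjacent to it, say at $w_1$. Then (A) holds with
$$C=\{w_1\},\quad A_1=\{w_2\},\quad A_2=\{w_m\},\quad B_1=\{w_3,\dots,w_{m-1}\},\quad B_2=\{w\}.$$

Suppose $G$ has a cycle of length at least $4$. By (ii) its length is $n$. A chord would give two shorter cycles of total length $n+2\ge7$, and one of them would violate (ii). So $G$ is a cycle.

We may now assume that every cycle is a triangle and that $G$ is not a path. If $G$ has a triangle $a_1a_2a_3$, delete its three edges. Otherwise $G$ is a tree, and by (i) it has a vertex $c$ with exactly three neighbours $a_1,a_2,a_3$. In this case delete $c$. In both cases three components $L_i\ni a_i$ remain. Indeed, in the first case, a shortest remaining path between two of the $a_i$ would avoid the third, and with it would form a cycle of length at least $4$.

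A connected set $U$ with $a_i\in U\subseteq L_i$ has at most one neighbour in $L_i\setminus U$. This follows from (i), because $U$ (or $U\cup\{c\}$ in the tree case) already has the other two $a_j$ as neighbours. Growing $U$ from $\{a_i\}$ one vertex at a time shows that $L_i$ is a path with end $a_i$.

Since (B) and (C) are absent, some $L_i$ is the single vertex $a_i$. Then $G-a_i$ is a path, and $a_i$ is joined to one of its vertices or to two consecutive ones. ∎

The connected graphs on at most four vertices, other than $K_4^-$ and $K_4$, are paths, cycles, the star with three edges, and the triangle with a pendant edge. All of these are standard. So Lemmas 2 and 3 prove necessity.

## 3. One basis for all standard graphs

**Proposition 4.** *If $G$ is standard, then $\mu\equiv1$ is a free multiplicity on $\mathcal A_G$.*

*Proof.* The case $n=1$ is trivial. Otherwise label the path $1,\dots,n-1$ in order, and label the added vertex $n$.

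**Normal form.** Put $y_i=x_1+\dots+x_{i-1}$ for $1\le i\le n$, so that $y_1=0$. The connected sets avoiding $n$ are the intervals $[i,j)=\{i,\dots,j-1\}$ with $1\le i<j\le n$. Their forms are $y_j-y_i$.

In cases 1 and 2 of the definition, the other connected sets are $\{n\}$ and the sets $[i,j)\cup\{n\}$ for which $[i,j)$ contains a neighbour of $n$. Put $z=-x_n$, and let $E_i$ be the set of such $j$.

In case 3, the other connected sets are the whole vertex set and the complements of the intervals. Put $z=x_1+\dots+x_n$ and $E_i=\{i+1,\dots,n\}$.

In every case $y_2,\dots,y_n,z$ are coordinates, and the defining forms of $\mathcal A_G$ are, up to sign,
$$z,\qquad y_j-y_i\quad(i<j),\qquad y_j-y_i-z\quad(j\in E_i).$$
Here $E_i\subseteq\{i+1,\dots,n\}$ and $E_1\supseteq E_2\supseteq\dots\supseteq E_n$.

**The derivations.** For $F\in tS[t]$, define a derivation by
$$\theta_F(z)=0,\qquad\theta_F(y_i)=F(y_i)\quad(1\le i\le n).$$
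This is consistent with $y_1=0$ because $F(0)=0$. For $1\le k\le n$, define $g_k$ and $F_k\in tS[t]$ by
$$\frac{F_k(t+z)-F_k(t)}{z}=g_k(t)=\prod_{i<k}(t-y_i)\prod_{j\in E_k}(t+z-y_j).$$
The difference operator on the left sends $t^d$ to a form in $t,z$ with leading term $dt^{d-1}$. So $F_k$ exists, is unique and is homogeneous. Both its total degree and its degree in $t$ equal
$$d_k=k+|E_k|\le n.$$

We claim that $\theta_k=\theta_{F_k}$ lies in $D(\mathcal A_G,1)$. The conditions for $z$ and $y_j-y_i$ are clear. For $j\in E_i$, modulo $y_j-y_i-z$ we have
$$\theta_k(y_j-y_i-z)\equiv F_k(y_i+z)-F_k(y_i)=z\,g_k(y_i).$$
If $i<k$, then $g_k(y_i)=0$. If $i\ge k$, then $j\in E_i\subseteq E_k$, so $g_k(y_i)$ has the factor $y_i+z-y_j$. This proves the claim.

**Independence.** Work over the fraction field of $S$. The matrix $(g_k(y_i))$ is triangular with nonzero diagonal, so the $g_k$ are independent. Hence $F_1,\dots,F_n$ form a basis of the space of polynomials in $t$ of degree at most $n$ that vanish at $0$.

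On this space, the kernel of $F\mapsto\theta_F$ is spanned by $P=\prod_{i=1}^n(t-y_i)$. Since $P$ has degree $n$, its expansion in the basis involves some $F_m$ with $d_m=n$. The $\theta_k$ with $k\ne m$ are therefore independent. They all kill $z$, so they remain independent when $\varepsilon$ is added. The degrees of these $n$ derivations sum to
$$1+\sum_{k=1}^n d_k-n=1+\binom n2+\sum_{k=1}^n|E_k|=|\mathcal A_G|.$$
By Saito's criterion they form a basis. ∎

## 4. The two exceptional graphs

Let $n=4$ and put $x_5=-(x_1+x_2+x_3+x_4)$. The fifteen defining forms of $\mathcal A_{K_4}$ are, up to sign,
$$x_i\quad(1\le i\le5),\qquad x_i+x_j\quad(1\le i<j\le5).$$
Permutations of $x_1,\dots,x_5$ are linear automorphisms of this arrangement. The arrangement of $K_4^-$ omits one form $x_i+x_j$, so it is isomorphic to $\mathcal A'=\mathcal A_{K_4}\setminus\{\ker(x_4+x_5)\}$.

**Proposition 5.** *Let $\mu$ be $2$ on $x_1,x_2,x_3,x_4,x_1+x_5$, and $1$ on the other forms. Then $\mu$ is free on $\mathcal A_{K_4}$, and its restriction is free on $\mathcal A'$.*

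Up to symmetry, both multiplicities appear in [MRW, §3].

*Proof.* Fix $k\in\{1,\dots,5\}$. Write $a,b,c,d$ for the four $x_i$ with $i\ne k$, in any order. They form a coordinate system. Let $e_j$ and $p_j$ be their elementary symmetric polynomials and power sums. Define two derivations of degree $5$ by
$$\theta_k^\pm(x_i)=f_k^\pm(x_i)\quad(i\ne k),\qquad f_k^\pm(t)=3t^5+5e_2t^3\pm15e_4t.$$

**Divisibility.** Drop the index $k$. We claim that $\theta^\pm(\alpha)$ is divisible by the following power of $\alpha$.

| $\alpha$ | $a$ | $a+b$ | $a+b+c$ | $a+b+c+d$ |
|---|---|---|---|---|
| $\theta^+$ | 2 | 2 | 1 | 2 |
| $\theta^-$ | 2 | 1 | 2 | 1 |

Since $\theta^+-\theta^-=30e_4\varepsilon$, each entry $1$ follows from the entry $2$ in its column. It remains to check the entries $2$.

- We have $a^2\mid f^\pm(a)$ because $a\mid e_4$.

- Since $f^+$ is odd in $t$, Taylor's formula gives
$$\theta^+(a+b)=f^+(a)-f^+(-b)\equiv15(a+b)(a^4+e_2a^2+e_4)\pmod{(a+b)^2}.$$
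The last factor vanishes modulo $a+b$, because there $e_2\equiv cd-a^2$ and $e_4\equiv-a^2cd$.

- Newton's identities give
$$p_3=e_1^3-3e_1e_2+3e_3,\qquad p_5=e_1^5-5e_1^3e_2+5e_1^2e_3+5e_1e_2^2-5e_2e_3-5e_1e_4.$$
Therefore
$$\theta^+(e_1)=3p_5+5e_2p_3+15e_4e_1=e_1^2\,(3e_1^3-10e_1e_2+15e_3).\tag{$*$}$$

- Put $s=a+b+c$. Since $e_2=e_2|_{d=0}+ds$, we have
$$\theta^-(s)=(3p_5+5e_2p_3)\big|_{d=0}+5ds\,(a^3+b^3+c^3-3abc).$$
The first term is divisible by $s^2$, by $(*)$ with $d=0$. So is the second, since $s$ divides $a^3+b^3+c^3-3abc$.

**The graph $K_4$.** By the table and the identity $x_1+x_5=-(x_2+x_3+x_4)$, the four derivations
$$\theta_2^+,\quad\theta_3^+,\quad\theta_4^+,\quad\theta_5^-$$
lie in $D(\mathcal A_{K_4},\mu)$. Their degrees sum to $20=|\mu|$.

To check independence, evaluate at $(x_1,\dots,x_5)=(1,1,1,1,-4)$. There $f_5^-(1)=18$. For $k\le4$ we get $f_k^+(t)=3t^5-45t^3-60t$, so $f_k^+(1)=-102$ and $f_k^+(-4)=48$. Hence $\theta_k^+(x_k)=3\cdot102-48=258$. In the coordinates $x_1,\dots,x_4$, with $\delta=\partial_1+\dots+\partial_4$, the values at this point are
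$$\theta_5^-=18\,\delta,\qquad\theta_k^+=360\,\partial_k-102\,\delta\quad(k=2,3,4).$$
These vectors are independent, so Saito's criterion applies.

**The graph $K_4^-$.** Work modulo $x_4+x_5=-(x_1+x_2+x_3)$. Both $f_4^+$ and $f_5^-$ reduce to
$$f(t)=3t^5+5(x_1x_2+x_1x_3+x_2x_3)\,t^3-15x_1x_2x_3x_4\,t.$$
So $\theta_4^+$ and $\theta_5^-$ are congruent on $x_1,x_2,x_3$. They are also congruent on $x_4$, because the table gives $\theta_4^+(x_4+x_5)\equiv0$, and hence
$$\theta_4^+(x_4)\equiv-\theta_4^+(x_5)\equiv-f(-x_4)=f(x_4)\equiv\theta_5^-(x_4).$$
Therefore
$$\eta=\frac{\theta_5^--\theta_4^+}{x_4+x_5}$$
is a polynomial derivation of degree $4$. It lies in $D(\mathcal A',\mu|_{\mathcal A'})$, because $x_4+x_5$ is coprime to every defining form of $\mathcal A'$. The derivations $\theta_2^+,\theta_3^+,\theta_4^+,\eta$ are still independent, and their degrees sum to $19$, the total multiplicity on $\mathcal A'$. Saito's criterion applies again. ∎

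Propositions 4 and 5 prove sufficiency. This completes the proof of the Theorem.

## References

[A] C. A. Athanasiadis, *On free deformations of the braid arrangement*, European J. Combin. 19 (1998), 7–18.

[ATW] T. Abe, H. Terao, M. Wakefield, *The Euler multiplicity and addition–deletion theorems for multiarrangements*, J. London Math. Soc. 77 (2008), 335–348.

[CK] M. Cuntz, L. Kühne, *On arrangements of hyperplanes from connected subgraphs*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 26 (2025), 1879–1904.

[D] M. DiPasquale, *A homological characterization for freeness of multi-arrangements*, arXiv:1806.05295.

[DFMS] M. DiPasquale, C. A. Francisco, J. Mermin, J. Schweig, *Free and non-free multiplicities on the $A_3$ arrangement*, arXiv:1609.00337.

[E] D. Eisenbud, *Commutative Algebra with a View Toward Algebraic Geometry*, Graduate Texts in Mathematics 150, Springer, 1995.

[GMMR] L. Giordani, T. Möller, P. Mücksch, G. Röhrle, *On connected subgraph arrangements*, arXiv:2502.18144.

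[MRW] P. Mücksch, G. Röhrle, S. Wiesner, *Free multiderivations of connected subgraph arrangements*, Ann. Sc. Norm. Super. Pisa Cl. Sci., published online 2026; arXiv:2406.19866.

[MW] L. Mühlherr, S. Wiesner, *Boolean building set arrangements*, arXiv:2609.21874.

[ST] D. Suyama, H. Terao, *The Shi arrangements and the Bernoulli polynomials*, Bull. London Math. Soc. 44 (2012), 563–570.

[SY] D. Suyama, M. Yoshinaga, *The primitive derivation and discrete integrals*, SIGMA 17 (2021), 038.

[Y] M. Yoshinaga, *On the extendability of free multiarrangements*, in: Arrangements, Local Systems and Singularities, Birkhäuser, 2010; arXiv:0710.5044.

[Z] G. M. Ziegler, *Multiarrangements of hyperplanes and their freeness*, Contemp. Math. 90 (1989), 345–359.
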